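\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\Sz}{Szeg\"{o}}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{ex}{Example}
\newtheorem{remar}[theor]{Remark}

\begin{document}
\title[Bergman kernel and regular quantizations]{Bergman kernel, regular quantizations and homogeneous Hodge manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Loi and Zuddas proved that the \Sz\ kernel of the disk bundle of a regular quantization of a compact \K\ manifold has no log-term. We show that a quantization is regular as soon as infinitely many multiples of the metric are balanced, and that it is regular if and only if its twist by the canonical bundle is. As a consequence we compute the Bergman kernel of the disk bundle of every regular quantization and prove that its log-term vanishes too. This was known only for homogeneous or Einstein metrics. Using two recent preprints on the Campana--Peternell conjecture, we also prove that a regular metric $g$ is homogeneous if and only if $mg+j\Ric_g$ is projectively induced for some positive integers $m$ and $j$.
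\end{abstract}

\maketitle

\section{Introduction}
Let $(L,h)$ be a geometric quantization of a compact connected \K\ manifold $(M,g)$ of complex dimension $n\geq1$. Thus $h=e^{-\Phi}$ in a local frame, and the \K\ form is $\omega=\frac{i}{2\pi}\partial\bar\partial\Phi$. We set
$$dV=\frac{\omega^n}{n!},\qquad V=\int_MdV,\qquad P(m)=\chi(M,L^m).$$
The {\em Kempf distortion function} $T_m$ is the sum of the squared pointwise norms of an $L^2$-orthonormal basis of $H^0(L^m)$. The same construction for $H^0(K_M\otimes L^m)$, where the canonical bundle $K_M$ carries the metric induced by $g$, gives a function $\tilde T_m$. The metric $mg$ is {\em balanced} if $T_m$ is constant, and the quantization is {\em regular} if this holds for every $m\geq1$.

Let $\pi:L^*\to M$ be the dual bundle. Put $r(v)=h^*(v,v)$ and $\rho=1-r$, and let $D=\{\rho>0\}$ be the unit disk bundle. Two reproducing kernels are attached to $D$. The \Sz\ kernel $\mathcal S$ is that of the Hardy space of $\partial D$, for the $S^1$-invariant measure lying over $dV$. The Bergman kernel $\mathcal B$ is that of the square integrable holomorphic $(n+1)$-forms on $D$, divided by the volume form of $L^*$ defined by $dV$ and $h^*$. They have Fefferman expansions
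$$\mathcal S=a\rho^{-n-1}+b\log\rho,\qquad \mathcal B=\tilde a\rho^{-n-2}+\tilde b\log\rho$$
with coefficients in $C^\infty(\bar D)$. One says that the {\em log-term} of $\mathcal S$, or of $\mathcal B$, vanishes if $b$, or $\tilde b$, can be taken to be zero.

\begin{ex}\rm
Take $\CP^n$ with the Fubini--Study metric and $L=O(1)$. Then $VT_m=\binom{m+n}{n}$ and $V\tilde T_m=\binom{m-1}{n}$, so that
$$V\mathcal S=\frac1{(1-r)^{n+1}},\qquad V\mathcal B=\frac{d}{dr}\,\frac{r^{n+1}}{(1-r)^{n+1}}.$$
Here $\tilde T_m$ is a shift of $T_m$, because $K_M$ is a power of $L$ as a Hermitian bundle. No relation of this kind is available when $g$ is not Einstein.
\end{ex}

M. Engli\v{s} and G. Zhang \cite{EZ} showed that both log-terms vanish over compact Hermitian symmetric spaces. C. Arezzo, A. Loi and F. Zuddas \cite[Theorem 1]{ALZ} proved that the log-term of $\mathcal S$ vanishes for every regular quantization. This applies in particular to {\em homogeneous Hodge manifolds}, that is, compact simply connected homogeneous \K\ manifolds with integral \K\ form. Their theorem leaves two questions open.

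\vskip 0.3cm
\noindent {\bf Question 1.} Does the log-term of the Bergman kernel also vanish for every regular quantization?

\vskip 0.3cm
\noindent {\bf Question 2.} Which regular quantizations are homogeneous?
\vskip 0.3cm

The Bergman kernel is the one in Ramadanov's conjecture, and the vanishing of its log-term is a CR-invariant property of $\partial D$. It was established for certain homogeneous \K--Einstein manifolds in \cite{LMZ}. P. Ebenfelt, M. Xiao and H. Xu proved it for compact locally homogeneous \K\ manifolds \cite{EXX1}, and for \K--Einstein metrics with vanishing \Sz\ log-term \cite[Theorem 3]{EXX2}. In general the two vanishing properties are not equivalent \cite[Appendix A]{LS}.

Our first result, with its corollary, answers Question 1 with no assumption on the curvature. It also shows that regularity need only be tested on an arbitrary infinite set of integers.

\begin{theor}\label{main}
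For a geometric quantization $(L,h)$ of a compact \K\ manifold the following are equivalent:
\begin{itemize}
\item[(i)] $T_m$ is constant for infinitely many $m$;
\item[(ii)] $T_m=P(m)/V$ for every $m\geq1$;
\item[(iii)] $\tilde T_m$ is constant for infinitely many $m$;
\item[(iv)] $\tilde T_m=(-1)^nP(-m)/V$ for every $m\geq1$.
\end{itemize}
If they hold, then $P(0)=1$ and all the roots of $P$ are negative rational numbers.
\end{theor}

\begin{cor}\label{kernels}
Assume that infinitely many multiples of $g$ are balanced, and let $H$ be the rational function $H(r)=\sum_{m\geq0}P(m)r^m$. Then
$$\mathcal S=\frac{H(r)}{V},\qquad \mathcal B=\frac{(-1)^{n+1}}{V}\,\frac{d}{dr}\Big[H\Big(\frac1r\Big)\Big].$$
Both kernels are polynomials in $\rho^{-1}$, so both log-terms vanish.
\end{cor}

The proof has a local part and a global part. The local part concerns the coefficients of the TYZ expansions
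\begin{equation}\label{TYZ}
T_m\sim\sum_{l\geq0}a_l\,m^{n-l},\qquad \tilde T_m\sim\sum_{l\geq0}\tilde a_l\,m^{n-l}.
\end{equation}
These are curvature invariants, so they are defined for every \K\ metric.

\begin{theor}\label{local}
Let $(M,g)$ be a connected \K\ manifold, not necessarily compact or polarized, and let $k\geq1$. Then $a_1,\dots,a_k$ are constant if and only if $\tilde a_1,\dots,\tilde a_k$ are constant. In that case $\tilde a_l=(-1)^la_l$ for $l\leq k$.
\end{theor}

The log-term of $\mathcal S$ vanishes to infinite order along $\partial D$ if and only if $a_l=0$ for $l>n$ \cite{LT,PS,EXX2}. For $\mathcal B$ the condition is $\tilde a_l=0$ for $l>n+1$ \cite{EXX1}. By Theorem \ref{local}, the first property implies the second for every metric with constant coefficients $a_l$. The global part of the proof of Theorem \ref{main} turns these asymptotic identities into exact ones. Its main step is to show that Calabi's diastasis has a single critical point.

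As for Question 2, it is conjectured in \cite{ALZ2} that a metric with infinitely many balanced multiples is homogeneous. We do not prove this conjecture. We obtain the following characterization, which covers all homogeneous Hodge metrics, Einstein or not. Here $\Ric_g$ is normalized so that its form represents $c_1(M)$.

\begin{theor}\label{hom}
A compact polarized \K\ manifold $(M,g)$ is a homogeneous Hodge manifold if and only if infinitely many multiples of $g$ are balanced and $mg+j\Ric_g$ is projectively induced for one pair of positive integers $m,j$.
\end{theor}

What we prove directly is that these conditions force the higher cohomology of every $\cD_M$-module to vanish. To pass from there to homogeneity we use the recent preprints \cite{Dex} and \cite{CP}. The other results do not depend on them.

\vskip 0.3cm

Section 2 fixes the notation and states the results we quote. Section 3 contains the proofs, and ends with a remark on what separates Theorem \ref{hom} from the conjecture.

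\section{Distortion functions, diastasis and $\cD$-modules}
To treat $T_m$ and $\tilde T_m$ together we use an index $j\in\{0,1\}$. We write $T^{(j)}_m$ for the distortion function of $K_M^j\otimes L^m$ and $a^{(j)}_l$ for its coefficients, and we put
$$p_0(t)=P(t)/V,\qquad p_1(t)=(-1)^nP(-t)/V.$$
By Serre duality, the mean value of $T_m^{(j)}$ is $p_j(m)$ for large $m$. By Kodaira vanishing this holds for all $m\geq1$ when $j=1$. Expansion in powers of the fibre coordinate gives (see \cite{ALZ,EXX1})
\begin{equation}\label{fourier}
\mathcal S=\frac1V+\sum_{m\geq1}(T_m\circ\pi)\,r^m,\qquad
\mathcal B=\sum_{m\geq1}m\,(\tilde T_m\circ\pi)\,r^{m-1}.
\end{equation}

One has $a_0=\tilde a_0=1$, and $a_1=-\tilde a_1$ is a nonzero multiple of the scalar curvature. So if $a_1$ or $\tilde a_1$ is constant, $g$ is real analytic by elliptic regularity. For such a metric let $\Phi(x,w)$ be the holomorphic extension of a local potential, with $\Phi(x,\bar x)=\Phi(x)$, and let
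$$J(x,w)=\det\big(\partial_x\partial_w\Phi(x,w)\big).$$
The variable $w$ lives on the conjugate manifold $\bar M$. Calabi's diastasis \cite{Ca} is
$$\varphi_y(z)=\varphi(z,y)=\Phi(z,\bar z)+\Phi(y,\bar y)-\Phi(z,\bar y)-\Phi(y,\bar z).$$
It has a nondegenerate minimum at $z=y$. We define sections of $K_M^j$ near $y$, of norm one at $y$, by
$$\varepsilon^{(0)}_y=1,\qquad \varepsilon^{(1)}_y=J(y,\bar y)^{-1/2}J(z,\bar y)\,dz_1\wedge\dots\wedge dz_n.$$

We recall how R. Berman, B. Berndtsson and J. Sj\"ostrand \cite[Section 2]{BBS} construct the coefficients in (\ref{TYZ}). Put
$$\theta(x,x',w)=\int_0^1(\partial_x\Phi)\big(sx+(1-s)x',w\big)\,ds.$$
Near the diagonal one can use $(x,x',\theta)$ as coordinates in place of $(x,x',w)$. In these coordinates let
$$c_0=\frac{J(x',w)}{\det(\partial\theta/\partial w)},\qquad
c_1=\frac{J(x,w)}{\det(\partial\theta/\partial w)}.$$
Then the formal series $A_j=\sum_la^{(j)}_l(x,w)\hbar^l$ of holomorphically extended coefficients satisfies
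\begin{equation}\label{recursion}
e^{\hbar\,\partial_{x'}\cdot\partial_\theta}(A_jc_j)\big|_{x'=x}=1.
\end{equation}
Since $c_j=1$ for $x'=x$, this equation determines $A_j$ order by order. Moreover the truncations of $m^nA_je^{m\Phi}J^j$, with $\hbar=1/m$, are local reproducing kernels up to arbitrarily high powers of $1/m$. Suppose that all the $a_l^{(j)}$ are constant, and apply this to $\beta e^{m\Phi(\cdot,\bar y)}$, where $\beta$ is a holomorphic section of $K_M^j$ near $y$. For a small neighbourhood $B$ of $y$ one obtains the identity of asymptotic series
\begin{equation}\label{localrep}
\Big(\sum_la^{(j)}_lm^{n-l}\Big)\int_B\langle\beta,\varepsilon_y^{(j)}\rangle e^{-m\varphi_y}dV\ \sim\ \langle\beta,\varepsilon^{(j)}_y\rangle(y).
\end{equation}

We shall use two facts about integrals.
\begin{itemize}
\item[(A)] Integrate a real analytic density over the members of a relatively compact semianalytic family of sets, indexed by $s$ in a bounded interval. The result is a finite sum of products of subanalytic functions of $s$ and logarithms of such functions \cite{CM}. As $s\to s_1^+$, a function of this kind either vanishes identically or is asymptotic to $c(s-s_1)^\alpha\log^l(s-s_1)$ with $c\neq0$.
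\item[(B)] Let $e\not\equiv0$ be a holomorphic section of $L$. Then $\int_M|e|^{2t}dV$ extends meromorphically to $t\in\C$, with poles at negative rational numbers. If $\psi$ is a smooth section of $L^l$, then $\int_M|e|^{2t}e^{-l}\psi\,dV$ extends holomorphically to $\Rea t>-\delta$ for some $\delta>0$.
\end{itemize}
Both parts of (B) follow from resolution of singularities, as in \cite{At}. Indeed, in $\int|x|^{2at}x^{-l}\psi(x)\,dx\,d\bar x$ only the Taylor terms $x^{l+i}\bar x^i$ of $\psi$ produce poles, and these lie at $at=-1-i$.

The next three facts are needed only for Theorem \ref{hom}. Here $\cD_X$ is the sheaf of algebraic differential operators on a smooth variety $X$.
\begin{itemize}
\item[(C)] Let $f_1,f_2$ be nonzero regular functions on $X$. Filter $\cD_X[t_1,t_2]$ by order, with $t_1,t_2$ of order one. The characteristic variety of $\cD_X[t_1,t_2]f_1^{t_1}f_2^{t_2}$ is the closure $W^\sharp$ in $T^*X\times\C^2$ of
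$$\{(t_1\,d\log f_1(x)+t_2\,d\log f_2(x),\,t_1,\,t_2)\ |\ f_1(x)f_2(x)\neq0\},$$
and $W^\sharp\cap\{t_1=t_2=0\}$ is a conic Lagrangian subvariety of $T^*X$ \cite{KK,BMM}.
\item[(D)] Let $X$ be a smooth complex projective variety on which the functor of global sections is exact on quasi-coherent left $\cD_X$-modules. Then $X$ is Fano and its tangent bundle is nef \cite[Theorem 1.3]{Dex}.
\item[(E)] A Fano manifold with nef tangent bundle is a rational homogeneous space \cite[Corollary 37.2]{CP}.
\end{itemize}

\section{Proofs of the main results}
The first proof rests on the fact that a weight and its reproducing kernel exchange roles when $\hbar$ changes sign. The same idea underlies A. Karabegov's dual star product \cite{Kar}.

\begin{proof}[Proof of Theorem \ref{local}]
Either hypothesis makes $g$ real analytic. Put
$$\sigma_j(x,\theta;\hbar)=e^{\hbar\,\partial_{x'}\cdot\partial_\theta}c_j\big|_{x'=x}.$$
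If $A_j$ has constant coefficients modulo $\hbar^{k+1}$, then (\ref{recursion}) gives $A_j\sigma_j\equiv1$ modulo $\hbar^{k+1}$, so $\sigma_j$ has the same property. Conversely, if $\sigma_j$ has this property, then $1/\sigma_j$ solves (\ref{recursion}) modulo $\hbar^{k+1}$, and hence $A_j\equiv1/\sigma_j$.

The function $\theta$ is symmetric in $x$ and $x'$. Therefore $c_1(x,x',\theta)=c_0(x',x,\theta)$, and $\sigma_1=e^{\hbar\,\partial_x\cdot\partial_\theta}c_0|_{x'=x}$. Applying $\partial_x$ after restriction to $x'=x$ is the same as applying $\partial_x+\partial_{x'}$ before it. Thus
$$e^{\hbar\,\partial_x\cdot\partial_\theta}\sigma_1(x,\theta;-\hbar)
=e^{\hbar(\partial_x+\partial_{x'})\cdot\partial_\theta}\,e^{-\hbar\,\partial_x\cdot\partial_\theta}c_0\big|_{x'=x}
=\sigma_0(x,\theta;\hbar).$$
The operator $e^{\hbar\,\partial_x\cdot\partial_\theta}$ is invertible and fixes constants. So $\sigma_0$ has constant coefficients modulo $\hbar^{k+1}$ exactly when $\sigma_1$ does, and then $A_1(\hbar)\equiv A_0(-\hbar)$.
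\end{proof}

For Theorem \ref{main} we need two lemmas. In both we fix $j\in\{0,1\}$, we assume that $T^{(j)}_m$ is constant for all $m$ in an infinite set $\mathcal I$, and we write $\varepsilon_y=\varepsilon_y^{(j)}$. Let $v_j$ be the exponential polynomial determined by
$$v_j(0)=0,\qquad\int_0^\infty e^{-ts}\,dv_j(s)=\frac1{p_j(t)}\quad(\Rea t\gg0).$$

\begin{lem}\label{mean}
For some integer $k\geq1$, $e^{k\Phi(x,w)}$ extends to a holomorphic section $E$ of $L^k\boxtimes\bar L^k$ on $M\times\bar M$, with $|E|\leq1$. Hence $\varphi_y=-\frac1k\log|E(\cdot,\bar y)|^2$ is a nonnegative proper function on the affine variety $U_y=\{E(\cdot,\bar y)\neq0\}$, and $J$ and $\varepsilon_y$ are regular where $E\neq0$. For every algebraic section $\beta$ of $K_M^j$ on $U_y$ and every $s>0$,
\begin{equation}\label{mv}
\int_{\{\varphi_y<s\}}\langle\beta,\varepsilon_y\rangle\,dV=\langle\beta,\varepsilon_y\rangle(y)\,v_j(s).
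\end{equation}
\end{lem}

\begin{proof}
After discarding finitely many integers, $T_m^{(j)}=p_j(m)>0$ for $m\in\mathcal I$. Let $F_m$ be the reproducing kernel of $H^0(K_M^j\otimes L^m)$ divided by $p_j(m)$. It is holomorphic on $M\times\bar M$ and equals $e^{m\Phi}J^j$ on the diagonal. By the Cauchy--Schwarz inequality, $|F_m|\leq1$.

Fix $m_0<m_1$ in $\mathcal I$, and set $k=m_1-m_0$ and $E=F_{m_1}/F_{m_0}$. Then $F_m^k=E^{m-m_0}F_{m_0}^k$ for all $m\in\mathcal I$. Letting $m\to\infty$ we get $|E|\leq1$ where $F_{m_0}\neq0$. So $E$ is holomorphic, and $J=\det(k^{-1}\partial_x\partial_w\log E)$ is regular where $E\neq0$.

For $m\in\mathcal I$, use a unit vector at $y$ to regard $F_m(\cdot,\bar y)$ as a section of $K_M^j\otimes L^m$. It has the form $e\,\varepsilon_y$, where $e^k$ is a constant multiple of $E(\cdot,\bar y)^m$ and $|e|^2=e^{-m\varphi_y}$. If $m$ is large, $e\beta$ is holomorphic on $M$, and the reproducing property reads
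$$\int_{U_y}\langle\beta,\varepsilon_y\rangle e^{-m\varphi_y}dV=\frac{\langle\beta,\varepsilon_y\rangle(y)}{p_j(m)}.$$

Let $w(s)$ be the real or the imaginary part of the difference between the two sides of (\ref{mv}). It grows at most exponentially, and we have shown that its Laplace transform vanishes at all large $m\in\mathcal I$. Suppose that $w$ is not zero almost everywhere, and let $s_1\geq0$ be the least point of its essential support. By (A), on some interval $(s_1,s_1+\delta)$ the function $w$ has constant sign and $|w(s)|\geq(s-s_1)^N$ for some $N$. This interval contributes at least $c\,m^{-N-1}e^{-ms_1}$, in absolute value, to the Laplace transform at $m$. The rest contributes $O(e^{-m(s_1+\delta)})$. This is a contradiction. Since $w$ is left continuous, it vanishes identically.
\end{proof}

Let $W\subset M$ be any affine open set with an algebraic frame of $L$ and \'etale coordinates $x$. Put $Y_W=\{(x,w)\in W\times\bar M\ |\ E(x,w)\neq0\}$ and consider
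$$G:Y_W\to W\times\C^n,\qquad G(x,w)=\big(x,\ k^{-1}\partial_x\log E(x,w)\big).$$
The Jacobian of $G$ is $J$. A point $z\in W\cap U_y$ is critical for $\varphi_y$ if and only if $G(z,\bar y)=G(z,\bar z)$.

\begin{lem}\label{crit}
The map $G$ is birational. For every $y\in M$ the only critical point of $\varphi_y$ on $U_y$ is $y$. In particular $U_y$ is contractible.
\end{lem}

\begin{proof}
We first claim that there is no pair $z_0\neq y_0$ with
\begin{equation}\label{bad}
E(z_0,\bar y_0)\neq0,\qquad J(z_0,\bar y_0)\neq0,\qquad d_z\varphi(z_0,y_0)=0.
\end{equation}
Suppose there is one. Choose coordinates and a frame near $y_0$, and let $\eta=d_y\varphi(z_0,y_0)$. On $U_{y_0}$ the equation $d_y\varphi(z,y_0)=\eta$ is the algebraic system
$$\partial_w\log E(z,\bar y_0)=\partial_w\log E(z_0,\bar y_0).$$
Since $J(z_0,\bar y_0)\neq0$, the point $z_0$ is an isolated reduced solution. So there is a regular function $f$ on $U_{y_0}$ with $f(z_0)=1$ and $f(y_0)=0$ which lies in the ideal of the system at every point other than $z_0$. Write $f=\sigma/E(\cdot,\bar y_0)^l$ with $\sigma\in H^0(L^{kl})$, and put $f_y=\sigma/E(\cdot,\bar y)^l$.

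Let $N=2n+1$, and take $\chi\in C_c^\infty(\R)$ with $\chi(\varphi(z_0,y_0))=1$. For $\tau>0$, formula (\ref{mv}) with $\beta=f_y^{2N}\varepsilon_y$ gives
$$\int_{U_y} e^{i\tau\varphi_y}\chi(\varphi_y)f_y^{2N}|\varepsilon_y|^2dV=f_y(y)^{2N}\int_0^\infty e^{i\tau s}\chi(s)\,dv_j(s).$$
Multiply by $\kappa(y)e^{-i\tau\eta\cdot(y-y_0)-\tau|y-y_0|^2}$, where $\kappa$ is a cutoff function with small support and $\kappa(y_0)=1$, and integrate in $y$. Since $f_y(y)=O(|y-y_0|)$, we obtain
\begin{equation}\label{osc}
\iint e^{i\tau\Theta}\,\kappa\,\chi(\varphi)f_y^{2N}|\varepsilon_y|^2\,dV(z)\,dy=O(\tau^{-N}),
\end{equation}
where $\Theta=\varphi(z,y)-\eta\cdot(y-y_0)+i|y-y_0|^2$. We split this integral with a cutoff function in $z$ equal to one near $z_0$.

For $z$ away from $z_0$, the choice of $f$ gives, on the support of the integrand,
$$|f_y(z)|^2\leq C\big(|d_y\varphi(z,y_0)-\eta|^2+|y-y_0|^2\big)\leq C'\big(|d\Theta|^2+\Ima\Theta\big).$$
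So the derivatives of order $\alpha\leq N$ of the amplitude are $O\big((|d\Theta|^2+\Ima\Theta)^{N-\alpha/2}\big)$. By \cite[Theorem 7.7.1]{Ho} this part of the integral is $O(\tau^{-N})$.

The point $(z_0,y_0)$ is stationary for $\Theta$, and it is nondegenerate. Indeed, let $(\xi,\zeta)$ be a complex vector in the kernel of the Hessian, where $\zeta$ is the $y$-component. Pairing with the conjugate vector and taking imaginary parts gives $\zeta=0$. Then $\xi=0$, because the mixed Hessian $d_yd_z\varphi$ is invertible when $J(z_0,\bar y_0)\neq0$. The amplitude does not vanish at $(z_0,y_0)$, and there are $4n$ real variables. By \cite[Theorem 7.7.5]{Ho}, the modulus of the remaining part is asymptotic to $c\,\tau^{-2n}$ with $c>0$. This contradicts (\ref{osc}) and proves the claim.

The map $G$ is \'etale along the diagonal, which is maximally totally real. Hence the points $G(z,\bar z)$ are Zariski dense in $W\times\C^n$. Over a dense Zariski open set, $G$ is an \'etale covering. If its degree were at least two, the fibre over some $G(z_0,\bar z_0)$ would provide a pair as in (\ref{bad}). So $G$ is birational.

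By Zariski's main theorem, $G$ maps $\{J\neq0\}$ isomorphically onto an open set $\Omega$. Let $G'$ be the inverse. Then $G'\circ G$ is the identity on a dense subset of $G^{-1}(\Omega)$, hence on all of it. As $G(z,\bar z)\in\Omega$, the equation $G(z,\bar y)=G(z,\bar z)$ forces $y=z$. The sets $W$ cover $M$, so $y$ is the only critical point of $\varphi_y$. The gradient flow of this proper function contracts $U_y$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that each of (i) and (iii) implies both (ii) and (iv). Assume (i) or (iii), so that the two lemmas hold for the corresponding value of $j$. Restricting (\ref{TYZ}) to $m\in\mathcal I$, as in \cite{ALZ2}, we see that the $a_l^{(j)}$ are constant and that $\sum_la_l^{(j)}t^{n-l}=p_j(t)$. By Theorem \ref{local} the same is true for the other value of $j$.

From now on let $j$ be either $0$ or $1$, and let $\beta$ be any holomorphic section of $K_M^j$ on $U_y$. We claim that (\ref{mv}) holds. By Lemma \ref{crit}, $\varphi_y$ is a proper real analytic submersion over $(0,\infty)$, so the left side of (\ref{mv}) is real analytic for $s>0$. By the analytic Morse lemma it is a convergent power series in $s$ for small $s\geq0$. By (\ref{localrep}) and Watson's lemma, this series is the Taylor series of the right side. The claim follows by analytic continuation.

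In particular
\begin{equation}\label{zeta}
\int_{U_y}|\varepsilon_y|^2e^{-t\varphi_y}dV=\int_0^\infty e^{-ts}dv_j(s).
\end{equation}
Let $t_j$ be the abscissa of convergence of this integral, which does not depend on $y$. For $t>t_j$ the integral equals $1/p_j(t)$. The measure $dv_j$ is positive, so by Landau's theorem $p_j(t_j)=0$ if $t_j$ is finite. Also $t_0\leq0$, because $M$ has finite volume.

Since $U_y$ is contractible, $E(\cdot,\bar y)$ has a $k$-th root on $U_y$. After scaling, this is a holomorphic section $e_y$ of $L$ with $|e_y|^2=e^{-\varphi_y}$. It is bounded, so it extends to $M$. Now let $m\geq1$ be an integer and $u\in H^0(K_M^j\otimes L^m)$, and put $\beta=u/e_y^m$.

Suppose first that $m>t_j$. Then $e_y^m\varepsilon_y$ is square integrable, so it extends holomorphically to $M$. By (\ref{mv}),
$$p_j(m)\int_M\langle u,e_y^m\varepsilon_y\rangle\,dV=\langle u,e_y^m\varepsilon_y\rangle(y).$$
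Thus $p_j(m)e_y^m\varepsilon_y$ is the reproducing kernel at $y$, and $T_m^{(j)}(y)=p_j(m)$. This proves (ii), and it proves (iv) for $m>t_1$.

Suppose now that $j=1$ and $1\leq m\leq t_1$. For $t>t_1$, formula (\ref{mv}), the Cauchy--Schwarz inequality and $\varphi_y\geq0$ give
$$|u(y)|^2\leq p_1(t)\int_{U_y}|\beta|^2e^{-t\varphi_y}dV\leq p_1(t)\int_M|u|^2dV.$$
Letting $t\to t_1$ we find $u(y)=0$. Since $y$ is arbitrary, $\tilde T_m=0$. Its mean value $p_1(m)$ is then zero as well, and (iv) is proved.

Finally, for $j=0$ formula (\ref{zeta}) reads
$$\int_M|e_y|^{2t}dV=\frac{V}{P(t)},\qquad t>0.$$
Letting $t\to0$ gives $P(0)=1$. The roots of $P$ are poles of the continuation of the left side, so they are negative rational numbers by (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernels}]
Insert (ii), (iv) and $P(0)=1$ in (\ref{fourier}). The two formulae then follow from the identity of rational functions $\sum_{m\geq1}P(-m)r^m=-H(1/r)$, which holds for every polynomial $P$. In both series of (\ref{fourier}) the coefficient of $r^l$ is a polynomial in $l$ for all $l\geq0$. Such a series is a polynomial in $(1-r)^{-1}=\rho^{-1}$.
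\end{proof}

We turn to Theorem \ref{hom}. If infinitely many multiples of $g$ are balanced, then by Theorem \ref{main} we may take $k=1$ in Lemma \ref{mean}. We do so from now on, so that $E$ extends $e^{\Phi}$.

\begin{lem}\label{order}
Assume that the quantization is regular and that $J$ has no zeros on $\{E\neq0\}$. Let $s\in H^0(L^d)$ with $d\geq1$. There is an integer $N$ such that for every $y\in M$, and every algebraic section $u$ of $L^d$ on $U_y$ vanishing to order $N$ at $y$,
$$\int_{U_y}\langle u,s\rangle e^{-t\varphi_y}dV=0\qquad(\Rea t\gg0).$$
\end{lem}

\begin{proof}
The map $G$ is now birational and \'etale, hence an open immersion. For fixed $x$ it embeds the affine variety $\bar U_x$ in $\C^n$. The complement of the image is empty or a hypersurface. In the second case its equation would be a nonconstant invertible regular function on $\bar U_x$, which is impossible on a contractible variety. So $G$ is an isomorphism. We use two consequences.
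\begin{itemize}
\item[(a)] $\partial_x\log E$ is unbounded along every sequence which converges to a point of $\{E=0\}$.
\item[(b)] If $\partial_w\log E(x,w)=\partial_w\log E(x',w)$, then $x=x'$. This follows by conjugation.
\end{itemize}

On $M\times M\times\bar M$ put $E=E(x,w)$, $E'=E(x',w)$ and $\lambda=E/E'$. Consider the complex of relative forms in $w$ which have poles along $EE'=0$ and are polynomial in $t$, with differential $d_w+t\,d_w\log\lambda$. Let $\mathcal H$ be the top cohomology sheaf of its direct image on $M\times M$. It is quasi-coherent. We claim that every section of $\mathcal H$ is locally annihilated by $b(t)I_\Delta^N$, for some polynomial $b\neq0$ and some $N$. Here $I_\Delta$ is the ideal of the diagonal $\Delta$.

We work over $B=W\times W'$, where $W$ and $W'$ are affine open sets as above. For large $l$, the given section comes from $\mathcal H_l$, the $n$-th direct image on $B$ of the relative de Rham complex of
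$$\mathcal M_l=\cD_{B\times\bar M}[t]\cdot\cO\big(l\operatorname{div}(EE')\big)\lambda^t.$$
Locally $\mathcal M_l$ is a quotient of the module in (C), with $f_1=E$, $f_2=E'$, $t_1=t-l$ and $t_2=-t-l$. So its characteristic variety $\Lambda$ lies in $W^\sharp\cap\{t_1+t_2=0\}$. The part $\Lambda\cap\{t=0\}$ is conic and isotropic. The $x$- and $x'$-components of $t_1d\log E+t_2d\log E'$ are $t_1\partial_x\log E$ and $t_2\partial_{x'}\log E'$. Hence, by (a), a point of $\Lambda$ with $t\neq0$ lies over $\{EE'\neq0\}$, and its covector is $t\,d\log\lambda$.

We now apply Kashiwara's estimate for proper direct images \cite[Section 2.5]{HTT}, whose proof is unaffected by the variable $t$. Namely, the graded complex of the relative de Rham complex is the Koszul complex of $\operatorname{gr}\mathcal M_l$ with respect to the $w$-components of the covector. Its cohomology is coherent and is annihilated by these components. Since $\bar M$ is projective, $\mathcal H_l$ is coherent over $\cD_B[t]$. Its characteristic variety lies in the projection of the part of $\Lambda$ on which the $w$-components vanish.

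By (b), over $B\setminus\Delta$ this projection is contained in $\{t=0\}$. It is isotropic, being the direct image of a conic isotropic set. So on $B\setminus\Delta$ the sheaf $\mathcal H_l$ is a holonomic $\cD_B$-module, and its endomorphism $t$ satisfies a polynomial equation $b(t)=0$. Then $b(t)\mathcal H_l$ is supported on $\Delta$, which proves the claim.

Apply the claim to the relative $n$-form $\gamma=\bar s(w)J(x',w)E'^{-d}\,dw$, which takes values in $K_M\otimes L^{-d}$ in the variable $x'$. Since $M\times M$ is covered by finitely many sets $B$, one pair $(b,N)$ works everywhere. Set $x=y$ and let $x'=z$ vary in the affine variety $U_y$. Put
$$\Psi(z,w)=\frac{E(y,w)E(z,\bar y)}{E(z,w)E(y,\bar y)},$$
so that $d_w\log\Psi=d_w\log\lambda$. If $u$ vanishes to order $N$ at $y$, we obtain
$$b(t)\,\Psi^t\,u(z)\,dz\wedge\gamma=d(\Psi^t\gamma').$$
Here $\gamma'$ is an algebraic form on $\{(z,w)\in U_y\times\bar U_y\ |\ E(z,w)\neq0\}$, of degree $n$ in $z$ and $n-1$ in $w$, and polynomial in $t$. On the locus $w=\bar z$ the left side is a nonzero constant times $b(t)\langle u,s\rangle e^{-t\varphi_y}dV$. For large $\Rea t$, the form $\Psi^t\gamma'$ vanishes there to high order along $M\setminus U_y$. Stokes' theorem ends the proof.
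\end{proof}

\begin{lem}\label{split}
Under the assumptions of Lemma \ref{order}, for every $d\geq1$ there are finitely many sections $s_a\in H^0(L^d)$ and algebraic differential operators $Q_a:L^d\to\cO_M$ such that $\sum_aQ_a\circ s_a=\mathrm{id}$.
\end{lem}

\begin{proof}
Since $T_d$ is constant, we can choose the $s_a$ with $\sum_a|s_a|^2=1$. Let $s$ be one of them, and let $s^*:H^0(L^{m+d})\to H^0(L^m)$ be the $L^2$-adjoint of multiplication by $s$. Then $\sum_as_a^*s_a=\mathrm{id}$. We show that $s^*$ is a differential operator which depends rationally on $m$ and has no pole at $m=0$.

Take $N\geq d$ as in Lemma \ref{order}. The differential operators of order less than $N$ from $L^{t+d}$ to $L^t$ are the sections of a vector bundle on $M$ whose transition matrices are polynomial in $t$. These bundles form an algebraic vector bundle $\mathcal E$ on $M\times\C$.

By Lemma \ref{order}, the functional
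$$\Gamma_y^t(u)=p_0(t)\int_{U_y}\langle u,s\rangle\,|e_y|^{2t}dV$$
depends only on the $(N-1)$-jet of $u$ at $y$. By (B) it extends holomorphically to a half-plane $\Rea t>-\delta$, where $\delta>0$ may depend on $y$. In a local frame of $L$, define $Q(y,t)\in\mathcal E_{(y,t)}$ as the functional on jets
$$Q(y,t)v=\Gamma_y^t\big(v\,(e_y/e_y(y))^{-t}\big).$$
Since $p_0(m)e_y^m$ is the reproducing kernel at $y$, we have $(s^*v)(y)=Q(y,m)v$ for $v\in H^0(L^{m+d})$.

The adjoint of a multiplication operator sends reproducing kernels to multiples of reproducing kernels. Therefore, for $t=m$, the element $q=Q(y,t)$ satisfies
\begin{equation}\label{system}
p_0(t+d)\;q\big(E(\cdot,w)^{t+d}\big)=p_0(t)\,\bar s(w)\,E(y,w)^t\qquad\text{for all }w.
\end{equation}
After multiplication by $E(y,w)^{N-t-d}$, both sides lie in $H^0(\bar M,\bar L^N)$. So (\ref{system}) is a finite linear system for $q\in\mathcal E_{(y,t)}$, with coefficients algebraic in $(y,t)$.

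For large $m$ the sections $E(\cdot,w)^{m+d}$ span $H^0(L^{m+d})$, which generates all $(N-1)$-jets. So the left side of (\ref{system}) is injective in $q$ at every point of $M\times\{m\}$. The locus in $M\times\C$ where injectivity fails is Zariski closed, and $M$ is projective. Hence this locus projects to a finite set $Z\subset\C$. The system is solvable on the union of the sets $M\times\{m\}$, which is Zariski dense. It therefore has a unique solution $\hat Q$ on $M\times(\C\setminus Z)$, and $\hat Q$ is an algebraic section of $\mathcal E$.

For fixed $y$, the functions $Q(y,\cdot)$ and $\hat Q(y,\cdot)$ are holomorphic with polynomial growth in a right half-plane, and they agree at large integers. By Carlson's theorem they coincide. Thus $\hat Q(y,\cdot)$ is regular at $t=0$ for every $y$, so $\hat Q$ has no pole along $M\times\{0\}$.

Let $\hat Q_a$ be the operator obtained in this way from $s_a$. The identity of differential operators $\sum_a\hat Q_a(\cdot,t)\circ s_a=\mathrm{id}$ holds for large integers $t$, because it holds on global sections and these generate the jets. By rationality it holds at $t=0$. We take $Q_a=\hat Q_a(\cdot,0)$.
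\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
A homogeneous Hodge manifold admits a regular quantization (see \cite[Section 2]{ALZ}). For large $m$, the form $mg+\Ric_g$ is again a homogeneous Hodge metric. So it is balanced, and hence projectively induced.

Conversely, assume the two conditions. By Theorem \ref{main} the quantization is regular. The manifold $M$ is simply connected, since it contains the contractible Zariski open set $U_y$. Let $M\to\CP^\nu$ be a holomorphic map inducing $mg+j\Ric_g$. The pull-back of $O(1)$ has the same curvature as $L^m\otimes K_M^{-j}$, so the two are isomorphic as Hermitian bundles. Hence $E^mJ^{-j}$ is holomorphic on $M\times\bar M$. It follows that $J$ has no zeros on $\{E\neq0\}$, and Lemma \ref{split} applies.

We now use the splitting argument of A. Beilinson and J. Bernstein \cite{BB}. Let $\mathcal M$ be a quasi-coherent left $\cD_M$-module, and let $\xi\in H^i(M,\mathcal M)$ with $i>0$. The class $\xi$ comes from a coherent $\cO_M$-submodule $\mathcal F$. Choose $d$ with $H^i(M,L^d\otimes\mathcal F)=0$. Then $s_a\xi=0$ in $H^i(M,L^d\otimes\mathcal M)$ for all $a$. Through the $\cD_M$-module structure, the operators $Q_a$ induce $\C$-linear sheaf maps $L^d\otimes\mathcal M\to\mathcal M$, and $\sum_aQ_a\circ s_a=\mathrm{id}$. So $\xi=0$.

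Thus the functor of global sections is exact on quasi-coherent left $\cD_M$-modules. By (D) and (E), $M$ is a rational homogeneous space. Since $a_1$ is constant, $g$ has constant scalar curvature. The identity component of its group of holomorphic isometries is therefore a maximal compact subgroup of $\mathrm{Aut}^0(M)$ \cite{Ca2}. Such a subgroup acts transitively on a rational homogeneous space.
\end{proof}

\begin{remar}\rm
The hypothesis on $mg+j\Ric_g$ was used only to exclude zeros of $J$ on $\{E\neq0\}$. Granting (D) and (E), the conjecture of \cite{ALZ2} is therefore equivalent to the absence of such zeros for every regular quantization of a compact manifold. We have not been able to prove this, and no local argument can. Indeed, the Simanca metric on the blow-up of $\C^2$ at the origin has potential $|z|^2+\log|z|^2$, and its quantization is regular with $T_m=m^2$ \cite{CAL}. For this metric
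$$E=(x\cdot w)\,e^{x\cdot w},\qquad J=1+\frac{1}{x\cdot w},$$
so $J$ vanishes on the hypersurface $x\cdot w=-1$, where $E\neq0$. By Theorem \ref{local}, all the coefficients $\tilde a_l$ with $l\geq1$ vanish for this complete non-homogeneous metric.
\end{remar}

\end{document}
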